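\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\mathrm{e}}
\def\db{\bar\partial}
\def\br#1{\langle#1\rangle}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\Ran{\operatorname{Ran}}
\def\Ker{\operatorname{Ker}}
\def\mat#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A bijective inverse scattering transform for the focusing nonlinear Schr\"odinger equation with step-like periodic and finite-gap backgrounds}
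\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
An inverse scattering transform is constructed for solutions of the focusing nonlinear Schr\"odinger equation that approach two unrelated backgrounds, in the Schwartz sense, as $x\to\pm\infty$. Each background may be a plane wave, a finite-gap solution of any genus, or an arbitrary smooth periodic solution. No condition is placed on eigenvalues, spectral singularities or the relative position of the two spectra. The transform is proved to be a bijection onto a set of data described in terms of the backgrounds alone. Its inverse is a $\db$ problem that is uniquely solvable for all $x$ and $t$ and yields the solution of the initial value problem. For counterpropagating plane waves, the result is converted into necessary and sufficient conditions on the classical scattering coefficients. In that case it is also shown that spectral singularities can lie on the branch cuts, and that the Riemann-Hilbert problem of Biondini, Lottes and Mantzavinos with H\"older data is solvable exactly when two endpoint identities hold.

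\tableofcontents

\section{Introduction and motivation}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{e:NLS}
iq_t+q_{xx}+2|q|^2q=0\,,\qquad (x,t)\in\R^2,
\end{equation}
governs slowly modulated waves in many self-focusing media, and it has been known to be integrable since the work of Zakharov and Shabat \cite{ZS}. For decaying potentials its inverse scattering transform (IST) is a true change of variables. Beals and Coifman \cite{BC} treated generic potentials, and Zhou \cite{Z1} removed the genericity assumption by regarding scattering data as equivalence classes.

Less is known on a nonzero background. The IST for constant boundary values was developed in \cite{BK,DPMV}, and Bilman and Miller \cite{BM} gave a version that accommodates arbitrary spectral singularities. Biondini, Lottes and Mantzavinos \cite{BLM} formulated the IST for two counterpropagating plane waves; see also \cite{BLS}. They assume that the solution exists and keeps its behavior at infinity. They then derive a Riemann-Hilbert problem (RHP) for generic data, together with a uniquely solvable modified RHP, and leave open which data make the original RHP solvable. Grava, Jenkins, Zhang and Zhang have since reached elliptic backgrounds. In \cite{G1} the spectral bands avoid the real axis and the analytic scattering coefficient has no zeros, while in \cite{G2} the two backgrounds have the same spectrum and the data are generic. In both papers the resulting RHP is shown to be solvable and to give a classical solution. Long-time asymptotics on a finite-genus background are studied in \cite{MF}, and the purely periodic problem in \cite{BKTWZ}. Global well-posedness for all bounded smooth data was recently proved by Kotani, Wang, Xu and Zhang \cite{KWXZ}, without a scattering theory relative to backgrounds.

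These works do not determine the range of the scattering map for step-like data. For the self-adjoint Schr\"odinger operator, such a characterization is available on step-like finite-gap backgrounds \cite{BET,EGT}, and there is a scattering theory on certain infinite-gap ones \cite{Gr}. The focusing problem is not self-adjoint. The two background spectra can cross or overlap, a periodic spectrum can contain infinitely many nonreal arcs, and eigenvalues can accumulate on the continuous spectrum.

The purpose of this paper is to construct an IST that covers all of these situations and to identify its range. We fix two solutions $q_\pm$ of \eqref{e:NLS}, each either finite-gap or smooth and periodic up to a phase, and consider the class
\begin{equation}\label{e:class}
\cP=\{q\in C^\infty(\R):\ q-q_\pm(\cdot,0)\text{ is rapidly decreasing as }x\to\pm\infty\}.
\end{equation}
Here a function is rapidly decreasing if it and all its derivatives decay faster than any power. We prove the following.
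\begin{itemize}
\item The scattering map is a bijection from all of $\cP$ onto an explicitly defined set, and its inverse solves the initial value problem (Theorems~\ref{t:bijection} and~\ref{t:IVP}).
\item For counterpropagating plane waves, we find necessary and sufficient conditions on the scattering coefficients and norming constants, allowing zeros of any finite order (Theorem~\ref{t:explicit}).
\item For arbitrary H\"older data, we find necessary and sufficient conditions for the solvability of the RHP of \cite{BLM} (Theorem~\ref{t:RHP}).
\end{itemize}
The first two results ask for more smoothness and decay than \cite{BLM,G1,G2}. The class \eqref{e:class} is the analogue of the one used for the Korteweg-de Vries equation in \cite{EGT}.

The main step is to extend the Jost solutions from the background spectrum to a smooth unimodular matrix on the whole $k$-plane, whose $\db$ derivative is nilpotent and vanishes to infinite order on that spectrum. One then never divides by a scattering coefficient, and the inverse problem has no contour and no poles. Several ingredients are borrowed. Dressing by $\db$ problems goes back to \cite{ZM,BC2}. Almost analytic extensions built from approximants are due to Dyn'kin \cite{Dy}, and were brought into Riemann-Hilbert analysis in \cite{MM}. Equivalence classes of data and the use of Schwarz symmetry in vanishing lemmas come from \cite{Z1,Z2}. A neighborhood of the real axis that narrows at infinity is used to control the time evolution in \cite{KWXZ}.

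Section~\ref{s:backgrounds} describes the backgrounds, and Section~\ref{s:direct} defines the Jost matrices and scattering data. Section~\ref{s:inverse} solves the inverse problem. Section~\ref{s:reductions} specializes to counterpropagating flows. All proofs are collected in Section~\ref{s:proofs}, and Section~\ref{s:conclusions} discusses the scope of the results.

\section{Direct problem: Backgrounds and their spectra}\label{s:backgrounds}

The results of this section and the next are proved in Section~\ref{p:direct}.

\subsection{Lax pair and notation}

We use the Lax pair $\phi_x=X\phi$, $\phi_t=T\phi$ in the normalization of \cite{BLM}:
\begin{equation}\label{e:Lax}
X=ik\sigma_3+Q\,,\qquad T=-2ik^2\sigma_3-2kQ+i\sigma_3(Q_x-Q^2)\,,\qquad Q=\mat0q{-\bar q}0,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. A \emph{bounded smooth solution} of \eqref{e:NLS} is one whose derivatives of all orders, including zero, are bounded on each strip $|t|\le t_0$. The corresponding space of functions of $x$ is $C_b^\infty(\R)$. Let $\Psi(x,t,k)$ be the fundamental solution with $\Psi(0,0,k)=I$. We omit $t$ when $t=0$, and we often omit $k$. The matrix $\Psi$ is entire in $k$, with
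\[
\det\Psi=1\,,\qquad \Psi^\dagger=\Psi^{-1}\,,\qquad\text{where } F^\dagger(k):=F(\bar k)^*.
\]

We write $\db=\partial/\partial\bar k$ and $\br z=(1+|z|^2)^{1/2}$. Note that $\db(F^\dagger)=(\db F)^\dagger$. The symbol $|\cdot|$ denotes the Euclidean norm and its operator norm, so a $2\times2$ matrix and its adjugate have equal norms. A smooth function is \emph{flat} on a set if it vanishes there with all its derivatives. It is \emph{almost analytic} on the set if its $\db$ derivative is flat there. In the latter case its Taylor series at a point $k_0$ of the set contains only powers of $k-k_0$. This has a consequence that we use repeatedly:
\begin{itemize}
\item[(F)] A function that vanishes and is almost analytic on a set without isolated points is flat on that set.
\end{itemize}

\subsection{Exponential dichotomies: Behavior as $k\to\infty$}

Let $q\in C^\infty_b(\R)$. The scattering problem has an \emph{exponential dichotomy} at $k$, with constant $\kappa\ge1$, if there is a rank-one projection $P(k)$ such that
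\begin{equation}\label{e:dich}
|\Psi(x)P\Psi(y)^{-1}|=|\Psi(y)(I-P)\Psi(x)^{-1}|\le\kappa\,\e^{-(x-y)/\kappa}\,,\qquad x\ge y\,.
\end{equation}
(The two matrices are adjugates of each other.) Then $\Ran P$ and $\Ker P$ consist of the initial values of the solutions that decay at $+\infty$ and at $-\infty$, respectively. The \emph{spectrum} $\Gamma$ is the set of $k$ at which there is no dichotomy. It is closed and symmetric under conjugation, and $P$ is holomorphic off $\Gamma$. It contains $\R$, where $\Psi$ is unitary.

\begin{lemma}\label{l:large}
Let $q\in C_b^\infty(\R)$. There are formal series $U=I+\sum_{j\ge1}U_jk^{-j}$ and $h=\sum_{j\ge1}h_jk^{-j}$, whose coefficients are universal polynomials in $q$, $\bar q$ and their derivatives, such that $\det U=1$, the $h_j$ are real, and
\begin{equation}\label{e:diag}
U^{-1}XU-U^{-1}U_x=i(k+h)\sigma_3\,.
\end{equation}
All sufficiently large $k$ with $|k||\Im k|\ge\frac12$ lie outside $\Gamma$. As $k\to\infty$ in this region,
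\begin{equation}\label{e:Pasym}
\Psi(x)P\Psi(x)^{-1}\sim\tfrac12\big(I\pm U\sigma_3U^{-1}\big)\,,\qquad \pm\Im k>0\,,
\end{equation}
to all orders, uniformly for $x\in\R$ and for $q$ in bounded subsets of $C_b^\infty(\R)$.
\end{lemma}

We set $\Omega=\{k\in\C:|k||\Im k|\ge2\}$. The phrase ``for large $k\in\Omega$'' means for all $k\in\Omega$ outside some disk, which may depend on the functions involved.

\subsection{Tempered backgrounds}

\begin{definition}\label{d:tempered}
Put $\varpi(k)=\br k\max\{1,1/\dist(k,\Gamma)\}$. A potential in $C_b^\infty(\R)$ is \emph{tempered} if there are constants $C$ and $N$ such that:
\begin{itemize}
\item[(T1)] $\Gamma$ has no isolated points;
\item[(T2)] $|\Psi(x,k)\Psi(y,k)^{-1}|\le C\br k^N\br{x-y}^N$ for $k\in\Gamma$ and $x,y\in\R$;
\item[(T3)] for $k\notin\Gamma$, \eqref{e:dich} holds with $\kappa=C\varpi(k)^N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:examples}
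The following potentials are tempered:
\begin{itemize}
\item[(i)] every smooth $q$ such that $q(x+L)=\e^{i\alpha}q(x)$ for some $L>0$ and $\alpha\in\R$, including all plane waves and $q=0$;
\item[(ii)] every finite-gap potential of the focusing NLS equation with nonsingular spectral curve.
\end{itemize}
\end{lemma}

Potentials of both kinds generate global bounded smooth solutions. From now on, $q_\pm$ are any two bounded smooth solutions of \eqref{e:NLS} that are tempered at $t=0$. Objects attached to them carry the subscript $\pm$, as in $\Psi_\pm$, $P_\pm$ and $\Gamma_\pm$. The lines
\[
L_+(k)=\Ran P_+(k)\,,\qquad L_-(k)=\Ker P_-(k)
\]
select the background solutions that decay at $+\infty$ and at $-\infty$, respectively.

\section{Direct problem: Jost matrices and scattering data}\label{s:direct}

\subsection{Jost matrices}

Let $\cG$ be the group of smooth maps $G:\C\to SL(2,\C)$ with $G^\dagger=G^{-1}$ that have an expansion
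\[
G(k)\sim I+G^{(1)}k^{-1}+G^{(2)}k^{-2}+\cdots\,,\qquad k\to\infty\,,
\]
which may be differentiated termwise in $k$ and $\bar k$. Let $\cN_\pm$ be the real vector space of traceless matrix-valued Schwartz functions $n$ on $\C$ such that:
\begin{itemize}
\item $n^\dagger=-n$, and $n(k)L_\pm(k)=0$ for $k\notin\Gamma_\pm$;
\item $n$ is flat on $\Gamma_\pm$ and vanishes for large $k\in\Omega$.
\end{itemize}
Such a matrix has its range in $L_\pm$, so it amounts to one scalar function in the upper half-plane. The product of two elements of $\cN_+$, or of two elements of $\cN_-$, is zero. Also $\db\cN_\pm\subset\cN_\pm$, because the lines $L_\pm$ are holomorphic.

\begin{definition}\label{d:Jost}
Let $q\in\cP$. A right ($+$) or left ($-$) \emph{Jost matrix} of $q$ is an element $G_\pm\in\cG$ such that:
\begin{itemize}
\item[(J1)] $G_\pm(k)v=\lim_{x\to\pm\infty}\Psi(x,k)^{-1}\Psi_\pm(x,k)v$, for all $v\in\C^2$ if $k\in\Gamma_\pm$ and for all $v\in L_\pm(k)$ otherwise;
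\item[(J2)] $W_\pm:=G_\pm^{-1}\db G_\pm$ belongs to $\cN_\pm$;
\item[(J3)] $G_\pm P_\pm=PG_\pm$ for large $k\in\Omega$.
\end{itemize}
\end{definition}

Condition (J1) says that $\Psi G_\pm v$ is the usual Jost solution modeled on $\Psi_\pm v$. Together with \eqref{e:dich}, it gives
\begin{equation}\label{e:lines}
G_+L_+=\Ran P\,,\qquad G_-L_-=\Ker P
\end{equation}
wherever the projections involved exist. Indeed, $(I-P)\Psi(x)^{-1}$ decays at $+\infty$ and $P\Psi(x)^{-1}$ decays at $-\infty$.

\begin{theorem}\label{t:Jost}
Every $q\in\cP$ has right and left Jost matrices. If $G_\pm$ is one of them, then the others are exactly the matrices $G_\pm(I+n_\pm)$ with $n_\pm\in\cN_\pm$.
\end{theorem}

\subsection{Scattering data}

\begin{definition}\label{d:data}
A triple $(W_+,S,W_-)\in\cN_+\times\cG\times\cN_-$ is \emph{admissible} if
\begin{equation}\label{e:adm}
\db S=SW_--W_+S\quad\text{on }\C\,,\qquad SP_-=P_+S\quad\text{for large }k\in\Omega\,.
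\end{equation}
Two triples are \emph{equivalent} if they are related by
\begin{equation}\label{e:equiv}
(W_+,S,W_-)\mapsto\big(W_++\db n_+\,,\ (I-n_+)S(I+n_-)\,,\ W_-+\db n_-\big)\,,\qquad n_\pm\in\cN_\pm\,.
\end{equation}
The set of equivalence classes of admissible triples is denoted by $\cD$.
\end{definition}

The set $\cD$ is defined from $\Gamma_\pm$ and $P_\pm$ alone. Its definition involves no potential in $\cP$ and no solvability condition. Differentiating $G_+^{-1}G_-$ and using Theorem~\ref{t:Jost}, we obtain the direct scattering map.

\begin{corollary}\label{c:direct}
Let $q\in\cP$ and put $S=G_+^{-1}G_-$. As $G_\pm$ range over the Jost matrices of $q$, the triples $(W_+,S,W_-)$ are admissible and fill exactly one equivalence class $\mathcal S(q)\in\cD$.
\end{corollary}

\section{Inverse problem: $\db$ formulation}\label{s:inverse}

The results of this section are proved in Section~\ref{p:inverse}.

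\subsection{Solvability and reconstruction formula}

\begin{lemma}\label{l:dbar}
Let $W$ be a traceless matrix-valued Schwartz function on $\C$ with $W^\dagger=-W$. There is a unique continuous $M$ with $\db M=MW$ and $M\to I$ as $k\to\infty$. It belongs to $\cG$. If $W$ depends smoothly on parameters, then so do $M$ and its expansion.
\end{lemma}

\begin{definition}[$\db$ problem]\label{d:dbar}
Given $W_\pm\in\cN_\pm$ and $(x,t)\in\R^2$, find $M_\pm(x,t,k)$, continuous in $k$, such that $M_\pm\to I$ as $k\to\infty$ and
\begin{equation}\label{e:dbar}
\db M_\pm=M_\pm\widehat W_\pm\,,\qquad \widehat W_\pm(x,t,k):=\Psi_\pm(x,t,k)W_\pm(k)\Psi_\pm(x,t,k)^{-1}.
\end{equation}
\end{definition}

\begin{lemma}[Reconstruction formula]\label{l:dress}
For either sign and any $W_\pm\in\cN_\pm$, the $\db$ problem has a unique solution for all $(x,t)\in\R^2$. The function
\begin{equation}\label{e:recon}
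q^{(\pm)}(x,t)=q_\pm(x,t)-\frac{2i}{\pi}\int_\C\big[M_\pm\widehat W_\pm\big]_{12}(x,t,k)\,dA(k)\,,
\end{equation}
where $dA$ is area measure, is a smooth solution of \eqref{e:NLS}. Its fundamental solution is
\begin{equation}\label{e:Psipm}
\Psi^{(\pm)}(x,t,k)=M_\pm(x,t,k)\,\Psi_\pm(x,t,k)\,M_\pm(0,0,k)^{-1}.
\end{equation}
Both $M_\pm-I$ and $q^{(\pm)}-q_\pm$ are rapidly decreasing as $x\to\pm\infty$, locally uniformly in $t$.
\end{lemma}

Each of the two reconstructions is controlled at one end of the line only. The next lemma is used to identify them.

\begin{lemma}\label{l:compare}
Let $q_1,q_2$ be smooth solutions of \eqref{e:NLS}, with fundamental solutions $\Psi_1,\Psi_2$.
\begin{itemize}
\item[(i)] Suppose both are bounded smooth solutions, and let $F(k)$ be a bounded matrix function with $FP_2=P_1F$ for large $k\in\Omega$. Then $\Psi_1F\Psi_2^{-1}$ is bounded in $k\in\C$ for each $(x,t)$.
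\item[(ii)] If $\Psi_1\Psi_2^{-1}$ is bounded in $k\in\C$ for each $(x,t)$, then $q_1=q_2$.
\end{itemize}
The same statements hold, with $t=0$, for functions $q_1,q_2\in C_b^\infty(\R)$.
\end{lemma}

\subsection{Bijectivity and solution of the initial value problem}

\begin{theorem}\label{t:bijection}
The scattering map $\mathcal S:\cP\to\cD$ is a bijection. For every admissible triple one has $q^{(+)}=q^{(-)}$, and the value of this function at $t=0$ is the preimage of the class of the triple.
\end{theorem}

\begin{theorem}\label{t:IVP}
Let $q_0\in\cP$. There is a unique bounded smooth solution $q$ of \eqref{e:NLS} such that $q(\cdot,0)=q_0$ and $q-q_\pm$ is rapidly decreasing as $x\to\pm\infty$, locally uniformly in $t\in\R$. It is given by \eqref{e:recon}, with either sign and any triple in $\mathcal S(q_0)$.
\end{theorem}

Thus the flow is linearized: time enters \eqref{e:dbar} only through conjugation by the background matrices. The discrete spectrum needs no separate treatment. Since $\Psi G_\pm=M_\pm\Psi_\pm$, a point $k\notin\Gamma_+\cup\Gamma_-$ is an eigenvalue exactly when $S(k)L_-(k)=L_+(k)$, and the data are smooth at such points.

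\section{Reductions: Counterpropagating flows}\label{s:reductions}

We now take the backgrounds of \cite{BLM},
\[
q_\pm(x,t)=A_\pm\exp\big[\mp iVx+i(2A_\pm^2-V^2)t\pm i\delta\big]\,,\qquad A_\pm>0\,,\quad V\in\R\setminus\{0\}\,,\quad\delta\in\R\,.
\]
The results of this section are proved in Section~\ref{p:reductions}.

\subsection{Characterization of the scattering coefficients}

Let $p_\pm=\mp V/2+iA_\pm$, and let $\Sigma_\pm=[\bar p_\pm,p_\pm]$ be oriented upward. Then $\Gamma_\pm=\R\cup\Sigma_\pm$. Define
\[
\lambda_\pm=\big((k\pm\tfrac V2)^2+A_\pm^2\big)^{1/2},\quad
w_\pm=\frac{i(\lambda_\pm-k\mp\frac V2)}{A_\pm}\,,\quad
d_\pm=(1-w_\pm^2)^{1/2},\quad
E_\pm=\frac{I+w_\pm\e^{\pm i\delta\sigma_3}\sigma_1}{d_\pm}\,,
\]
where $\lambda_\pm\sim k$ and $d_\pm\sim1$ are analytic off $\Sigma_\pm$. One has $|w_\pm|\le1$, with equality exactly on $\Sigma_\pm$. Put $\Sigma=\R\cup\Sigma_+\cup\Sigma_-$ and $D=\C^+\setminus\Sigma$. In $D$ we have $P_\pm=E_\pm\smat1000E_\pm^{-1}$, so the lines $L_\pm$ are spanned by
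\[
e_+=(1,\,w_+\e^{-i\delta})^T,\qquad e_-=(w_-\e^{-i\delta},\,1)^T.
\]

For $q\in\cP$ set $s=E_+^{-1}SE_-$. On $\R$ this is the scattering matrix of \cite{BLM}. Define
\[
a=s_{22}\ \text{ in }D\,,\qquad b=s_{12}\ \text{ on }\R\setminus\{\pm V/2\}\,,\qquad \hat a=d_+d_-a=\det(e_+,Se_-)\,.
\]
In $D$ we can write $W_+=E_+\smat0{\omega_+}00E_+^{-1}$ and $W_-=E_-\smat00{\omega_-}0E_-^{-1}$. Then \eqref{e:adm} gives
\begin{equation}\label{e:scalar}
\db a=0\,,\qquad \db s_{12}=-\omega_+a\,,\qquad \db s_{21}=\omega_-a\,.
\end{equation}
Since $a\to1$ at infinity and $D$ is connected, $S$ determines $W_\pm$ here. An equivalence leaves $a$ and $b$ unchanged and adds a smooth multiple of $a$ to $s_{12}$. Hence, at a zero $k_n\in D$ of $a$ of order $m_n$, the \emph{norming constants}
\[
\beta_{n,j}=\partial_k^js_{12}(k_n)\,,\qquad 0\le j<m_n\,,
\]
depend only on $q$. At a simple zero, the residue constant used in \cite{BLM} is $c_n=\beta_{n,0}/a'(k_n)$.

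Let $\widetilde D$ be the closure of $D$ with the two banks of each cut distinguished, and with $\lambda_\pm$ as the local coordinate at $p_\pm$. We say that $a$, or $q$, is of \emph{finite type} if $\hat a$ has no zero of infinite order on $\partial\widetilde D$. In that case $a$ has finitely many zeros. Multiple eigenvalues, spectral singularities and zeros at the branch points are all allowed.

\begin{theorem}\label{t:explicit}
For every $q\in\cP$ the following conditions hold.
\begin{itemize}
\item[(C1)] $a$ is holomorphic in $D$, $\hat a$ is smooth on $\widetilde D$, and $a\sim1+a_1k^{-1}+a_2k^{-2}+\cdots$ at infinity, together with its derivatives.
\item[(C2)] $b$ is rapidly decreasing at $\pm\infty$, and $S_\R:=E_+\smat{\bar a}b{-\bar b}aE_-^{-1}$ extends to a smooth $SU(2)$-valued function on $\R$.
\item[(C3)] The two boundary values of $a$ have no common zero on $(\Sigma_\pm\cap\C^+)\setminus\{p_\pm\}$, and $\hat a$ vanishes at most to first order in $\lambda_\pm$ at $p_\pm$.
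\item[(C4)] $\beta_{n,0}\ne0$ for every $n$.
\end{itemize}
Conversely, every collection $(a,b,\{\beta_{n,j}\})$ that satisfies (C1)--(C4), with $a$ of finite type, arises from exactly one $q\in\cP$.
\end{theorem}

\subsection{Spectral singularities on the branch cuts}

Condition (C3) allows $a$ to vanish on one bank of a cut. This does happen.

\begin{lemma}\label{l:cut}
Fix $0<y<A_+$ and one of the two banks of $\Sigma_+$. There is a $q\in\cP$, equal to $q_\pm(\cdot,0)$ for large $\pm x$, such that $a$ vanishes at $k_0=-V/2+iy$ on that bank.
\end{lemma}

Therefore the lemma in \cite[Section~3.4]{BLM} asserting that the scattering coefficients never vanish on the cuts must be replaced by (C3). The argument given there uses the proportionality of two Jost solutions at $\bar k_0$, whereas the hypothesis provides it only at $k_0$.

\subsection{Existence and uniqueness for the Riemann-Hilbert problem}

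We next consider the RHP of \cite[Section~4]{BLM} for data that need not come from any potential. The data are:
\begin{itemize}
\item a function $\rho$ on $\R$, H\"older continuous up to the endpoints of each of the three intervals cut out by $\pm V/2$ (in the variable $1/k$ at infinity), with $\rho(\pm\infty)=0$;
\item a nonvanishing H\"older function on $\Sigma_+\cap\overline{\C^+}$, also called $\rho$, and a H\"older function $r$ on $\Sigma_-\cap\overline{\C^+}$;
\item finitely many distinct points $k_n\in D$, and constants $c_n\in\C$.
\end{itemize}
No compatibility is required at $\pm V/2$. Let $\theta=kx-2k^2t$ and $J=\e^{i\theta\sigma_3}J_o\e^{-i\theta\sigma_3}$, where
\[
J_o=\mat1\rho{\bar\rho}{1+|\rho|^2},\qquad
J_o=\mat{i\e^{-i\delta}\rho}0{-i\e^{-i\delta}}{-i\e^{i\delta}/\rho},\qquad
J_o=\mat1{-r}01
\]
on $\R$, $\Sigma_+\cap\C^+$ and $\Sigma_-\cap\C^+$, respectively. On the lower halves of the cuts, $J_o=(J_o^\dagger)^{-1}$. Superscripts $+$ and $-$ denote boundary values from the left and right of the oriented contour, with $\R$ oriented from left to right.

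\begin{definition}[Riemann-Hilbert problem]\label{d:RHP}
Find a matrix $M(k)$, analytic off $\Sigma\cup\{k_n,\bar k_n\}$, such that:
\begin{itemize}
\item[(i)] $M$ has continuous boundary values with $M^+=M^-J$ on $\Sigma$ away from $\pm V/2$ and the branch points, and $M$ is bounded near $\pm V/2$;
\item[(ii)] $M\to I$ as $k\to\infty$;
\item[(iii)] $M=(M_1,M_2)$ has at most simple poles at $k_n$ and $\bar k_n$, with residues $(0,\,c_n\e^{2i\theta}M_1)$ and $(-\bar c_n\e^{-2i\theta}M_2,\,0)$ evaluated at these points;
\item[(iv)] $M(k-p_+)^{\sigma_3/4}$ has a limit at $p_+$, $M(k-\bar p_+)^{-\sigma_3/4}$ has a limit at $\bar p_+$, and $M$ has limits at $p_-$ and $\bar p_-$. The roots are cut locally along $\Sigma_+$.
\end{itemize}
\end{definition}

This is the problem of \cite{BLM} with two adjustments. The behavior at $\pm V/2$ is made explicit, and the rate $O(1/k)$ is dropped from (ii) because $\rho$ may decay slowly.

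\begin{theorem}\label{t:RHP}
If
\begin{equation}\label{e:endpoint}
\rho(p_+)=-\e^{i\delta}\qquad\text{and}\qquad r(p_-)=0\,,
\end{equation}
then the RHP has exactly one solution for every $(x,t)\in\R^2$. Otherwise it has no solution for any $(x,t)$.
\end{theorem}

In particular, the uniqueness theorem of \cite[Section~4.4]{BLM} holds for these data without its hypothesis that a symmetric solution exists at $(x,t)=(0,0)$.

\section{Proofs}\label{s:proofs}

We write $f=O(m^{-\infty})$ if $f=O(m^{-j})$ for every $j$. For a nonzero vector $u\in\C^2$, let
\[
\Xi(u)=\mat{u_1}{-\bar u_2/|u|^2}{u_2}{\phantom{-}\bar u_1/|u|^2}.
\]
This is a unimodular matrix with first column $u$, and $\Xi(cu)=\Xi(u)c^{\sigma_3}$ for $c\ne0$.

\subsection{Direct problem}\label{p:direct}

We use the roughness theorem for dichotomies \cite[Lecture~4]{Co} in the following form. Suppose a linear system on $\R$ has a dichotomy with bound $\e^{-\gamma(x-y)}$, and its coefficient is perturbed by a matrix of norm at most $\epsilon$, where $\epsilon/\gamma$ is below an absolute constant. Then the perturbed system has a dichotomy with bound $C\e^{-\gamma(x-y)/2}$, and the projections at each $x$ change by $O(\epsilon/\gamma)$.

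\paragraph{Proof of Lemma~\ref{l:large} (Behavior as $k\to\infty$).}
The ratio $w=\phi_2/\phi_1$ satisfies $w_x=-\bar q-2ikw-qw^2$. This equation determines recursively a formal solution $w=\sum_{j\ge1}w_jk^{-j}$ whose coefficients are differential polynomials. Put
\[
U=(1+ww^\dagger)^{-1/2}\mat1{-w^\dagger}w1.
\]
Then $\det U=1$ and $U^\dagger=U^{-1}$, so the left side of \eqref{e:diag} is traceless and changes sign under $\dagger$. Its $21$ entry vanishes by the Riccati equation. It is therefore diagonal and of the stated form.

Now truncate $U$ and $h$ at order $m\ge2$. For large $k$, the truncated gauge transformation turns the coefficient into $i(k+h)\sigma_3+O(k^{-m})$, uniformly in $x$. Since the $h_j$ are real, $\Im(k+h)=(1+O(k^{-2}))\Im k$. The diagonal system thus has a dichotomy with rate $|\Im k|/2\ge1/(4|k|)$ and projection $(I\pm\sigma_3)/2$. By roughness, the full system has a dichotomy whose projections differ from this one by $O(k^{1-m})$. Undoing the gauge transformation gives \eqref{e:Pasym}, since $m$ is arbitrary. \qed

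\paragraph{Proof of Lemma~\ref{l:examples} (Tempered backgrounds).}
(i) The substitution $\phi=\e^{i\alpha x\sigma_3/(2L)}\tilde\phi$ makes the potential periodic and shifts $k$ by a real constant, so we may take $\alpha=0$. By roughness, there is a $C_0$ such that \eqref{e:dich} holds with a fixed $\kappa$ for $|\Im k|\ge C_0$. It remains to treat the strip $|\Im k|\le C_0$, where transfer matrices over distances at most $L$ are uniformly bounded.

Let $\mathcal M(y)=\Psi(y+L)\Psi(y)^{-1}$ and $\Delta(k)=\frac12\tr\mathcal M$. By Floquet theory, $\Gamma=\Delta^{-1}([-1,1])$. This set has no isolated points, because $\Delta$ is an open map. The Cayley-Hamilton theorem gives $\mathcal M^n=u_{n-1}(\Delta)\mathcal M-u_{n-2}(\Delta)I$, where the Chebyshev polynomials $u_n$ satisfy $|u_n|\le n+1$ on $[-1,1]$. This proves (T2).

For $k\notin\Gamma$, let $\zeta$ be the eigenvalue of $\mathcal M$ with $|\zeta|<1$. Then $\Psi(y)P\Psi(y)^{-1}=(\mathcal M(y)-\zeta^{-1})/(\zeta-\zeta^{-1})$, and $|\zeta|$ is bounded below in the strip. Hence we may take
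\[
\kappa\le\frac{C}{1-|\zeta|}\le\frac{C'}{\dist(\Delta(k),[-1,1])}\,.
\]
Consider the functions $f(z)=\Delta(k+z)-\xi$ on $|z|<2$, with $|\Im k|\le C_0$ and $\xi\in[-1,1]$. They form a normal family. No limit function is identically zero, because $\Delta(k)-\cos kL\to0$ as $k\to\infty$ in any horizontal strip. Given a limit function, choose a circle $|z|=r<1$ on which it has no zeros. All nearby $f$ are bounded below on that circle and have the same number $n$ of zeros $z_1,\dots,z_n$ inside it. The minimum principle, applied to $f/\prod(z-z_j)$, gives $|f(0)|\ge c\prod|z_j|$. Each $k+z_j$ lies in $\Gamma$. By compactness, $|\Delta(k)-\xi|\ge c\min\{1,\dist(k,\Gamma)\}^N$ with uniform $c$ and $N$. This proves (T3).

(ii) Let $\mathcal E$ be the set of branch points. We use the following standard form of the Baker-Akhiezer function \cite[Chapter~4]{BBEIM}, \cite{KS}. There is a fundamental solution $\mathcal O(x,k)\e^{ip(k)x\sigma_3}$ with
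\[
\det\mathcal O=1\,,\qquad \sup_x|\mathcal O(x,k)|^2\le C\big(1+\dist(k,\mathcal E)^{-1/2}\big)\,.
\]
Here $p=k+O(1)$ is the quasimomentum, an Abelian integral with real periods that is based at a branch point and is odd under exchange of sheets. The bound is uniform because $x$ enters the theta-function formula through a linear flow on a compact real torus on which the denominator does not vanish.

The function $\gamma=|\Im p|$ is single-valued and continuous, and $\gamma\le C\dist(k,\mathcal E)^{1/2}$ near $\mathcal E$. Where $\gamma>0$ we therefore obtain \eqref{e:dich} with $\kappa=C(1+1/\gamma)$. Moreover,
\[
|\Psi(x)\Psi(y)^{-1}|\le C\big(1+\dist(k,\mathcal E)^{-1/2}\big)\e^{\gamma|x-y|}.
\]
The right side is $O(\br{x-y})$ on the circles of radius $c\br{x-y}^{-2}$ about the branch points, and also at the zeros of $\gamma$ outside them. The maximum principle extends the bound to the interior of the circles. Hence $\Gamma=\{\gamma=0\}$ and (T2) holds.

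Near a zero of $\gamma$ there is a local coordinate $\zeta$ on the curve in which $\Im p=\Im\zeta^n$. This gives (T1), and also $\gamma\ge c\dist(k,\Gamma)^N$ on bounded sets. For large $k$ we have $\gamma\ge c|\Im k|$, because $p$ is real on $\R$ and $p'\to1$. This gives (T3). \qed

\paragraph{Proof of Theorem~\ref{t:Jost} (Jost matrices).}
We treat the sign $+$. For the other sign, reverse the direction of $x$ and use $I-P_-$ in place of $P_+$. Throughout, $\varpi$, $\kappa$ and $N$ refer to $q_+$.

\emph{Step 1: Removal of the large-$k$ expansion.}
By \eqref{e:diag}, the formal series
\begin{equation}\label{e:g}
U\exp\Big(-i\sigma_3\int_x^\infty(h-h_+)\,dy\Big)U_+^{-1}=I+\sum_{j\ge1}g_j(x)k^{-j}
\end{equation}
solves $g_x=Xg-gX_+$ and has determinant one. Each $g_j$ is rapidly decreasing at $+\infty$. As in Borel's lemma, cut off the $j$th term smoothly to $|k|>R_j$, with $R_j$ increasing sufficiently fast, and divide the sum by the square root of its determinant. This gives a smooth unimodular function $g(x,k)$ on $[0,\infty)\times\C$ with the differentiable expansion \eqref{e:g}. Both $g-I$ and the remainders are rapidly decreasing in $x$. Consequently
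\[
B:=g^{-1}(g_x-Xg+gX_+)\qquad\text{and}\qquad g^{-1}\db g
\]
are traceless Schwartz functions of $(x,k)\in[0,\infty)\times\C$. The matrix $F=\Psi^{-1}g\Psi_+$ satisfies
\begin{equation}\label{e:F}
F_x=F\,\Psi_+^{-1}B\Psi_+\,,\qquad \db F=F\,\Psi_+^{-1}(g^{-1}\db g)\Psi_+\,.
\end{equation}

\emph{Step 2: Extension from the spectrum.}
Put $m=\br x\br k$ and $\nu=N+1$. Fix $C_1$, and suppose that $|k-k_0|\le C_1m^{-\nu}$ for some $k_0\in\Gamma_+$. Duhamel's formula about $k_0$, (T2) and Gronwall's inequality give
\[
|\Psi_+(x,k)|\le Cm^N\exp\big(Cm^N|k-k_0|\,x\big)\le C'm^N.
\]
By Cauchy's estimates, each $k$-derivative of $\Psi_+^{\pm1}$ is bounded by a power of $m$ on any such region.

Let $\tau(k)$ be a regularized distance to $\Gamma_+$ \cite[Chapter~VI]{St}. It is comparable to $\dist(k,\Gamma_+)$ and smooth off $\Gamma_+$, and its derivatives of order $j$ are $O(\tau^{1-j})$. Put $\chi(x,k)=\chi_0(\tau m^\nu)$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Each derivative of $\chi$ is bounded by a power of $m$. Hence $\chi\Psi_+^{-1}B\Psi_+$ and all its derivatives in $k,\bar k$ are $O(m^{-\infty})$.

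Define $Y$ and $G_0$ by
\[
Y_x=Y\chi\Psi_+^{-1}B\Psi_+\,,\qquad Y(0,k)=g(0,k)\,,\qquad G_0(k)=\lim_{x\to\infty}Y(x,k)\,.
\]
The matrix $Y$ is bounded, and the limit is uniform together with all derivatives in $k,\bar k$. Moreover $\det G_0=1$, and $G_0-g(0,\cdot)$ is a Schwartz function.

By \eqref{e:F}, $Y=F$ wherever $\tau m^\nu\le1$. For each $x$, this includes a neighborhood of every $k_0\in\Gamma_+$. The second identity in \eqref{e:F} shows that all derivatives of $\db F(x,\cdot)$ at $k_0$ tend to zero as $x\to\infty$. Thus $G_0$ is almost analytic on $\Gamma_+$. On $\Gamma_+$ we also have $\Psi^{-1}\Psi_+=F\Psi_+^{-1}g^{-1}\Psi_+\to G_0$, so $G_0$ satisfies (J1) there.

\emph{Step 3: The Jost solution off the spectrum.}
Let $k\notin\Gamma_+$, $0\ne v\in L_+(k)$ and $\psi=\Psi_+v$. We claim that
\begin{equation}\label{e:weight}
|\Psi_+(y)\Psi_+(x)^{-1}|\,|\psi(x)|\le2\kappa^2|\psi(y)|\,,\qquad x\ge y\,.
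\end{equation}
Write $P_+\Psi_+(x)^{-1}=v\,l(x)$ with a row vector $l(x)$. Taking equal arguments in \eqref{e:dich} gives $|\psi(x)||l(x)|\le\kappa$. So the part of the transfer matrix containing $P_+$ contributes at most $\kappa|\psi(y)|$. The part containing $I-P_+$ contributes at most $\kappa|\psi(x)|\le\kappa^2|\psi(y)|$. This proves the claim.

For $x\ge x_0\ge0$, put $Z(x)=\Psi_+(x_0)F(x_0)^{-1}F(x)\Psi_+(x)^{-1}$ and $\epsilon=2\kappa^2\int_{x_0}^\infty|B|\,dy$. By \eqref{e:F},
\[
Z(x)=\Psi_+(x_0)\Psi_+(x)^{-1}+\int_{x_0}^xZ(y)B(y)\Psi_+(y)\Psi_+(x)^{-1}dy\,.
\]
Gronwall's inequality and \eqref{e:weight} give $|Z(x)||\psi(x)|\le2\kappa^2\e^\epsilon|\psi(x_0)|$. Applying the integral equation to $\psi(x)$, we see that $\cJ(k)=\lim_{x\to\infty}F(x,k)P_+(k)$ exists locally uniformly, and that
\begin{equation}\label{e:Jest}
\big|\Psi_+(x_0)F(x_0)^{-1}\cJ v-\psi(x_0)\big|\le\epsilon\,\e^\epsilon|\psi(x_0)|\,.
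\end{equation}
Taking $x_0$ large shows that $\cJ v\ne0$. Since $|Z||\psi|$ is bounded and $g\to I$, the holomorphic functions $\Psi^{-1}\Psi_+P_+$ have the same locally uniform limit. So $\cJ$ is holomorphic, and off $\Gamma_+$ condition (J1) reads $G_+P_+=\cJ$.

\emph{Step 4: Comparison of $\cJ$ with $G_0$.}
For $k\notin\Gamma_+$, let $x_0$ be the smallest $x\ge0$ with $\tau m^\nu\ge1$, and put $\mu=\br{x_0}\br k$. Then
\[
\mu^{\nu+1}\ge c\,\varpi\,,\qquad F(x_0)=Y(x_0)=G_0+O(\mu^{-\infty})\,,\qquad |\Psi_+(x_0)|\le C\mu^N.
\]
By (T3), $\kappa$ is bounded by a power of $\mu$, so $\epsilon=O(\mu^{-\infty})$. Now \eqref{e:Jest} gives
\[
R:=\cJ-G_0P_+=O(\varpi^{-\infty})\,.
\]

The holomorphic functions $P_+$ and $\cJ$ are $O(\varpi^N)$. On the disk about $k$ of radius $\frac12\min\{1,\dist(k,\Gamma_+)\}$, the weight $\varpi$ is comparable to $\varpi(k)$. Cauchy's estimates therefore bound each derivative of $R$ by a power of $\varpi$. On any smaller concentric disk of radius $r$, Taylor's formula gives
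\[
|\nabla R(k)|\le C\big(r^{-1}\sup|R|+r\sup|\nabla^2R|\big)\,.
\]
Taking for $r$ a small multiple of a high negative power of $\varpi(k)$ shows that $\nabla R=O(\varpi^{-\infty})$. By induction the same holds for all derivatives. Hence $R$, extended by zero, is a Schwartz function that is flat on $\Gamma_+$. We call such functions \emph{negligible}. They remain negligible after multiplication by $P_+$.

\emph{Step 5: Corrections.}
For $k\notin\Gamma_+$, the unimodular matrices $G$ with $GP_+=\cJ$ form an affine line, since the determinant is linear in one column when the other is fixed. We may therefore take convex combinations of them.

The function $\det(G_0+R)-1$ is negligible, so its modulus is less than $\frac12$ outside a compact subset of $\C\setminus\Gamma_+$. Outside that subset, the matrix
\[
\cJ+\frac{G_0(I-P_+)}{\det(G_0+R)}
\]
lies on the affine line and differs negligibly from $G_0$. The matrix $\Xi(\cJ v)\Xi(v)^{-1}$ does not depend on the choice of $v\in L_+\setminus\{0\}$. It is smooth on all of $\C\setminus\Gamma_+$ and also lies on the affine line. Patching the two with a cutoff gives a smooth unimodular $G$ such that $G-G_0$ is negligible and (J1) holds.

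To obtain (J3), consider large $k$ with $|k||\Im k|\ge1$. By \eqref{e:lines}, the projections $P_+$ and $G^{-1}PG$ both have range $L_+$. Their difference $n=P_+-G^{-1}PG$ therefore annihilates $L_+$, has its range in $L_+$, and satisfies $G(I+n)P_+=PG(I+n)$. The matrix $G$ has the expansion \eqref{e:g} at $x=0$, and that series conjugates $U_+\sigma_3U_+^{-1}$ into $U\sigma_3U^{-1}$. By \eqref{e:Pasym} and Cauchy's estimates, $n$ and its derivatives are $O(k^{-\infty})$. Replace $G$ by $G(I+\eta n)$, where $\eta$ is a cutoff that is supported in this region, equals $1$ for large $k\in\Omega$ and has polynomially bounded derivatives. Now (J1) and (J3) both hold.

The real-linear involution $G(k)\mapsto\sigma_2\overline{G(\bar k)}\sigma_2$ fixes $\Psi$, $\Psi_+$, $P$ and $P_+$. It therefore preserves (J1) and (J3), as well as almost analyticity on $\Gamma_+$. On unimodular matrices it equals $G\mapsto(G^\dagger)^{-1}$. The average $G_+$ of $G$ and its image thus belongs to $\cG$ and keeps these properties.

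It remains to check (J2). The matrix $W_+=G_+^{-1}\db G_+$ is negligible and traceless, and $W_+^\dagger=-W_+$. It annihilates $L_+$ because $G_+P_+=\cJ$ is holomorphic. For large $k\in\Omega$ it commutes with $P_+$ by (J3), and since it is nilpotent it vanishes there.

\emph{Step 6: Uniqueness.}
Let $G_+'$ be another Jost matrix and put $n=G_+^{-1}G_+'-I$. By (J1), $n$ annihilates $L_+$ off $\Gamma_+$ and vanishes on $\Gamma_+$. Then $\det(I+n)=1$ gives $\tr n=0$, and the symmetry gives $n^\dagger=-n$. By (T1) and (F), $n$ is flat on $\Gamma_+$. Its expansion at infinity is zero because $n$ vanishes on $\R$, so $n$ is a Schwartz function. For large $k\in\Omega$ it is nilpotent and commutes with $P_+$, so it vanishes. Hence $n\in\cN_+$.

Conversely, multiplication by $I+n$ with $n\in\cN_+$ preserves (J1) and (J3), and replaces $W_+$ by $W_++\db n\in\cN_+$. \qed

\subsection{Inverse problem}\label{p:inverse}

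\paragraph{Proof of Lemma~\ref{l:dbar} (Solvability of the $\db$ problem).}
The problem is equivalent to $(1-\mathcal K)M=I$, where
\[
\mathcal KM(k)=\frac1\pi\int_\C\frac{M(z)W(z)}{k-z}\,dA(z)\,.
\]
The operator $\mathcal K$ is compact on bounded continuous functions, because it maps bounded sets to equicontinuous sets that decay uniformly at infinity.

Let $v$ be a row of an element of the kernel of $1-\mathcal K$. Then $v$ is smooth, $\db v=vW$, and $v\to0$ at infinity. Since $\db(vv^\dagger)=v(W+W^\dagger)v^\dagger=0$, Liouville's theorem gives $vv^\dagger=0$. On $\R$ this says that $v=0$. On any sufficiently small disk, a Neumann series produces an invertible solution $Y$ of $\db Y=YW$, and $vY^{-1}$ is holomorphic. The identity theorem therefore applies to $v$, and $v\equiv0$. The Fredholm alternative gives existence, uniqueness and smooth dependence on parameters in the supremum norm.

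Liouville's theorem also gives $\det M=1$ and $MM^\dagger=I$. Interior elliptic estimates on unit disks bound all derivatives of $M$ in $k,\bar k$, and likewise those of its parameter derivatives. So $f=MW$ is a Schwartz function depending smoothly on the parameters. Its Cauchy transform has the expansion $\pi^{-1}\sum_{j\ge0}k^{-j-1}\int z^jf\,dA$. This may be differentiated, because the transform commutes with derivatives. \qed

\paragraph{Proof of Lemma~\ref{l:dress} (Reconstruction formula).}
We treat the sign $+$. For any solution of \eqref{e:NLS},
\begin{equation}\label{e:herm}
X+X^*=-2(\Im k)\sigma_3\,,\qquad T+T^*=4\Im(k^2)\sigma_3-4i(\Im k)Q\,.
\end{equation}
For $q_+$ these matrices are bounded on every region $|k||\Im k|\le C$, and the support of $W_+$ lies in such a region. There $\Psi_+$ is bounded locally uniformly in $(x,t)$, and $\Psi_+(x,t)\Psi_+(x,0)^{-1}$ is bounded uniformly for $x\in\R$ and bounded $t$. Cauchy's estimates on disks of radius $1/\br k$ give polynomial bounds for their $k$-derivatives. Derivatives of $\widehat W_+$ in $x$ and $t$ are computed by commutators with $X_+$ and $T_+$. Hence $\widehat W_+$ is a Schwartz function of $k$ that depends smoothly on $(x,t)$, and Lemma~\ref{l:dbar} applies.

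For $k\notin\Gamma_+$ we have
\[
\widehat W_+(x,0,k)=\big[\Psi_+(x)P_+\big]\,W_+\,\big[(I-P_+)\Psi_+(x)^{-1}\big]\,.
\]
The bracketed factors are holomorphic. For $x\ge0$ and every $j$, they are bounded by $\kappa\e^{-x/\kappa}\le C_j\varpi^{N(j+1)}\br x^{-j}$. By Taylor's formula, $W_+$ and its derivatives are $O(\varpi^{-\infty})$. Thus every Schwartz seminorm of $\widehat W_+(x,0,\cdot)$ is $O(x^{-\infty})$ as $x\to\infty$. By the previous paragraph, the same holds for $\widehat W_+(x,t,\cdot)$ and its derivatives in $x,t$, locally uniformly in $t$.

In particular, $\|\mathcal K\|\le\frac12$ for large $x$. It follows that $M_+-I$ and the first coefficient of its expansion, $M^{(1)}=\pi^{-1}\int M_+\widehat W_+\,dA$, are rapidly decreasing.

Now put $\Phi=M_+\Psi_+$. Then $\db\Phi=\Phi W_+$, and $W_+$ does not depend on $(x,t)$. So $X:=\Phi_x\Phi^{-1}$ and $T:=\Phi_t\Phi^{-1}$ are entire and traceless, and they change sign under $\dagger$. At infinity they equal $M_+X_+M_+^{-1}$ and $M_+T_+M_+^{-1}$ up to $O(1/k)$. Hence
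\[
X=ik\sigma_3+Q\,,\qquad T=-2ik^2\sigma_3-2kQ+T_0\,,\qquad Q=Q_+-i[\sigma_3,M^{(1)}]\,,
\]
with $T_0$ independent of $k$. The matrix $Q$ is off-diagonal and skew-Hermitian, and $Q_{12}=q^{(+)}$.

The coefficient of $k$ in the identity $X_t-T_x+[X,T]=0$ shows that the off-diagonal part of $T_0$ is $i\sigma_3Q_x$. Next, $\tr T^2=\tr T_+^2+O(k)$. The coefficient of $k^2$ is $4\tr Q^2-4i\tr(\sigma_3T_0)$ on the left and zero on the right. So the diagonal part of $T_0$ is $-i\sigma_3Q^2$. Thus $X$ and $T$ have the form \eqref{e:Lax}. Their compatibility is \eqref{e:NLS}, and normalizing $\Phi$ at the origin gives \eqref{e:Psipm}. \qed

\paragraph{Proof of Lemma~\ref{l:compare} (Comparison of fundamental solutions).}
(i) By \eqref{e:herm}, we only need to consider large $k\in\Omega$. Take $\Im k>0$; in the lower half-plane the roles of the two components are exchanged. Let $\Psi$ and $P$ belong to either solution, and let $\phi=\Psi v$ with $0\ne v\in\Ran P$.

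Since $T$ is bounded in $x$, the solution $\phi$ decays at $+\infty$ at every time. Lemma~\ref{l:large}, applied at each time, gives $\phi_2/\phi_1=O(1/k)$ uniformly in $x$ and locally uniformly in $t$. The Lax pair then yields
\[
(\log\phi_1)_x=ik+O(1)\,,\qquad(\log\phi_1)_t=-2ik^2+O(1)\,.
\]
Therefore $|\Psi P|\le C|\e^{i\theta}|$, where $\theta=kx-2k^2t$. In the same way, $|\Psi(I-P)|\le C|\e^{-i\theta}|$. Taking adjugates gives $|P\Psi^{-1}|\le C|\e^{-i\theta}|$ and $|(I-P)\Psi^{-1}|\le C|\e^{i\theta}|$. Since $F=P_1FP_2+(I-P_1)F(I-P_2)$, the exponentials cancel in $\Psi_1F\Psi_2^{-1}$.

(ii) By Liouville's theorem, $H=\Psi_1\Psi_2^{-1}$ is independent of $k$. The coefficient of $k$ in $H_x=X_1H-HX_2$ shows that $H$ is diagonal. Then $H_x=Q_1H-HQ_2$ is both diagonal and off-diagonal, so it vanishes. It follows that $H_t=T_1H-HT_2=0$. Hence $H=I$ and $Q_1=Q_2$.

For functions of $x$ alone, omit the $t$-equation in both arguments. \qed

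\paragraph{Proof of Theorems~\ref{t:bijection} and~\ref{t:IVP} (Bijectivity and initial value problem).}
Let $(W_+,S,W_-)$ be admissible, and put $G_\pm=M_\pm(0,0,\cdot)\in\cG$. By \eqref{e:adm}, $G_+S$ solves the same $\db$ problem as $G_-$. Hence $G_-=G_+S$, and \eqref{e:Psipm} gives
\[
\Psi^{(+)}(\Psi^{(-)})^{-1}=M_+\big(\Psi_+S\Psi_-^{-1}\big)M_-^{-1}.
\]
This is bounded in $k$ by Lemma~\ref{l:compare}(i). So $q^{(+)}=q^{(-)}=:q$ by Lemma~\ref{l:compare}(ii). By Lemma~\ref{l:dress}, $q$ is a bounded smooth solution with the required behavior at both ends. In particular $q(\cdot,0)\in\cP$.

We check that $G_\pm$ are Jost matrices of $q(\cdot,0)$. Condition (J2) holds by construction. At $t=0$,
\[
\Psi^{-1}\Psi_\pm v=G_\pm v+G_\pm\Psi_\pm^{-1}(M_\pm^{-1}-I)\Psi_\pm v\,.
\]
The last term tends to zero as $x\to\pm\infty$. For $k\in\Gamma_\pm$ this follows from (T2), and for $v\in L_\pm(k)$ it follows from \eqref{e:weight} and its mirror image. This proves (J1).

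For large $k\in\Omega$, \eqref{e:lines} and \eqref{e:adm} give
\[
G_-\Ran P_-=G_+\Ran P_+=\Ran P\,,\qquad G_+\Ker P_+=G_-\Ker P_-=\Ker P\,.
\]
This is (J3). Thus the given triple belongs to $\mathcal S(q(\cdot,0))$, and $\mathcal S$ is onto.

Now let $q_0\in\cP$, with fundamental solution $\Psi_0$, and take any triple in $\mathcal S(q_0)$. By Corollary~\ref{c:direct}, it comes from Jost matrices $G_\pm$ of $q_0$. Uniqueness for the $\db$ problem gives $M_+(0,0,\cdot)=G_+$. So at $t=0$,
\[
\Psi_0(\Psi^{(+)})^{-1}=\big(\Psi_0G_+\Psi_+^{-1}\big)M_+^{-1}.
\]
By (J3) and Lemma~\ref{l:compare}, this matrix is bounded in $k$ and $q_0=q^{(+)}(\cdot,0)$. Hence $\mathcal S$ is injective, and \eqref{e:recon} solves the initial value problem.

Finally, let $u$ be the difference of two solutions as in Theorem~\ref{t:IVP}. It is a Schwartz function of $x$, and \eqref{e:NLS} gives $|\frac{d}{dt}\|u\|_{L^2}^2|\le C\|u\|_{L^2}^2$ on bounded time intervals. So $u=0$. \qed

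\subsection{Reductions}\label{p:reductions}

\paragraph{Proof of Theorem~\ref{t:explicit} (Characterization of the scattering coefficients).}
\emph{Necessity.} The vectors $e_\pm$ are smooth on $\widetilde D$, so (C1) follows from \eqref{e:scalar} and $S\in\cG$. On $\R$ the matrices $S$ and $E_\pm$ lie in $SU(2)$, so $S=S_\R$ there. The matrix $s$ is diagonal for large $k\in\Omega$. Its expansion is therefore diagonal, and $b$ is rapidly decreasing. This proves (C2). Condition (C4) follows from $\det s=1$.

Near $\Sigma_+$, the vector $v=Se_-$ is smooth and nonzero, and
\begin{equation}\label{e:system}
\hat a=\det(e_+,v)=v_2-\e^{-i\delta}w_+v_1
\end{equation}
on both banks. The two values of $w_+$ differ by $2i\lambda_+/A_+$. So, away from $p_+$, the two boundary values of $\hat a$ determine $v$, and they cannot both vanish. At $p_+$ we have $k-p_+=O(\lambda_+^2)$ and $dw_+/d\lambda_+\ne0$. A double zero of $\hat a$ would thus force $v(p_+)=0$. On $\Sigma_-$ we argue in the same way with $S^{-1}e_+$, using $\hat a=\det(S^{-1}e_+,e_-)$. This proves (C3).

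For the converse, fix data of finite type. Near each boundary point, $1/\hat a$, $E_\pm$ and their derivatives are bounded by powers of $1/\dist(k,\Sigma)$. Multiplication by these functions therefore preserves flatness on $\Sigma$.

By a \emph{local solution} we mean a smooth unimodular $S$, defined on a relatively open subset of $\overline{\C^+}$, with the following properties. It has the given $a$ and norming constants, and it equals $S_\R$ on $\R$. It satisfies $\db S=SW_--W_+S$ for some smooth traceless $W_\pm$ that annihilate $L_\pm$ and are flat on $\Gamma_\pm$.

\emph{Uniqueness up to equivalence.} Let $S$ and $S'$ be local solutions on the same set. In $D$, where $a\ne0$, there are unique nilpotent $n_\pm$ annihilating $L_\pm$ such that
\begin{equation}\label{e:local}
S'=(I-n_+)S(I+n_-)\,.
\end{equation}
They are
\[
n_+=\frac{s_{12}-s_{12}'}{a}\,E_+\mat0100E_+^{-1}\,,\qquad n_-=\frac{s_{21}'-s_{21}}{a}\,E_-\mat0010E_-^{-1}\,.
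\]
We show that $n_\pm$ extend smoothly and are flat on $\Gamma_\pm$. Near $k_n$, solving $\db u=-\omega_+$ in \eqref{e:scalar} shows that $s_{12}$ is a holomorphic function plus a smooth multiple of $a$. The same holds for $s_{12}'$. Equality of the norming constants then makes $n_+$ smooth, and \eqref{e:local} makes $n_-$ smooth.

Near a point of $\Gamma_+\setminus\{V/2\}$, the vector $v=Se_-$ satisfies $\db v=-W_+v$, so it is almost analytic on $\Gamma_+$. Its values on $\Gamma_+$ are fixed by $S_\R$ and \eqref{e:system}. By (F), $(S-S')e_-$ is flat on $\Gamma_+$, and hence so is $n_+$. Then \eqref{e:local} shows that $n_-$ is smooth. It is flat on $\R$ because $S-S'$ is. Near $\Sigma_-$ we use $S^{-1}e_+$ and exchange the signs.

If $S$ and $S'$ come from admissible triples, the displayed formulas also show that $n_\pm$ are rapidly decreasing and vanish for large $k\in\Omega$. Extending them by $n_\pm^\dagger=-n_\pm$ shows that the triples are equivalent. By Theorem~\ref{t:bijection}, the data determine $q$.

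\emph{Local existence.} Near a point of $D$ where $a\ne0$, take $s=a^{-\sigma_3}$. Near $k_n$, take $s=\smat0\beta{-1/\beta}a$, where $\beta$ is the polynomial with derivatives $\beta_{n,j}$ at $k_n$. In both cases $W_\pm=0$.

Near infinity, let $\tilde b$ be a rapidly decreasing extension of $b$ that is almost analytic on $\R$. After multiplying by a cutoff in $|k|\Im k$, we may assume that it vanishes in $\Omega$. Take
\[
s=\mat{(1-\tilde b\tilde b^\dagger)/a}{\tilde b}{-\tilde b^\dagger}{a},
\]
and define $\omega_\pm$ by \eqref{e:scalar}. The equation for $\db s_{11}$ then follows from $\det s=1$.

Next let $k_0\in\Gamma_+\setminus\{V/2\}$. On $\Gamma_+$ near $k_0$, define $v=S_\R e_-$ on $\R$, and define $v$ on the cut by the two equations \eqref{e:system}. We claim that $v$ has a smooth extension that is almost analytic on $\Gamma_+$. On a straight segment this is Borel's lemma. Two points need an argument.
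\begin{itemize}
\item At $p_+$, solving \eqref{e:system} shows that $v$ is a smooth even function of the real variable $\lambda_+$. By Whitney's theorem on even functions, it is a smooth function of $\lambda_+^2$, and hence of $k$ on the closed cut. So Borel's lemma applies.
\item At $-V/2$, the Taylor series of $\hat a$ in each of the two adjacent quadrants is a power series in $k-k_0$. The Taylor series of $v$ along $\R$ and along the cut therefore solve the same nonsingular system \eqref{e:system}, and they coincide. The extensions from the two lines then agree to infinite order at $k_0$. We join them with a partition of unity that is homogeneous of degree zero about $k_0$.
\end{itemize}
By (F), $\hat a-\det(e_+,v)$ is flat on $\Gamma_+$. Adding it to $v_2$ makes \eqref{e:system} exact in a neighborhood of $k_0$. By (C2) and (C3), $v(k_0)\ne0$.

If $k_0$ is real, let $\tilde S$ be a unimodular almost analytic extension of $S_\R$. Otherwise let $\tilde S=I$. Put
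\[
S=\Xi(v)\,\Xi(\tilde Se_-)^{-1}\tilde S\,,\qquad W_+u=-\frac{\det(e_+,u)}{\hat a}\,\db v\,,\qquad W_-=S^{-1}(\db S+W_+S)\,.
\]
Then $Se_-=v$, and $S-\tilde S$ is flat on $\R$. Since $\det(e_+,\db v)=\db\hat a=0$, the matrix $W_+$ is traceless. It annihilates $L_+$, is flat on $\Gamma_+$, and satisfies $W_+v=-\db v$. It follows that $W_-$ is smooth and traceless, annihilates $e_-$, and is flat on $\R$. So $S$ is a local solution. Points of $\Sigma_-$ are treated symmetrically.

\emph{Gluing.} Cover $\overline{\C^+}$ by the domains of finitely many local solutions $S_i$, only one of which is unbounded. Let $n_\pm^{ij}$ carry $S_i$ to $S_j$ as in \eqref{e:local}. By uniqueness, $n_\pm^{ij}+n_\pm^{jl}=n_\pm^{il}$. Take a subordinate partition of unity $\{\chi_j\}$ and put $n^i_\pm=\sum_j\chi_jn_\pm^{ij}$. The matrices $(I-n_+^i)S_i(I+n_-^i)$ agree on overlaps. They define a solution $S$ on $\overline{\C^+}$, which near infinity is the one constructed above.

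Extend $S$ to the lower half-plane as $(S^\dagger)^{-1}$. Since $S$ is unitary and almost analytic on $\R$, the extension is smooth by (F), and its expansions in the two half-planes agree. We obtain an admissible triple with the given data, and Theorem~\ref{t:bijection} supplies the potential. \qed

\paragraph{Proof of Lemma~\ref{l:cut} (Spectral singularities on the cuts).}
At $k=k_0$, the ratio $z=\phi_1/\phi_2$ satisfies
\begin{equation}\label{e:ric}
z_x=-(iV+2y)z+q+\bar qz^2.
\end{equation}
Let $z_\pm(x)$ be this ratio for the background solutions $\Psi_\pm e_\pm$, with $e_+$ taken on the chosen bank. Then $|z_-|=|w_-|<1$, while $|z_+|=1$ and $z_+'=-iVz_+$. For real functions $\varrho,\alpha,\beta$, the pair $z=\varrho z_+$, $q=(\alpha+i\beta)z_+$ solves \eqref{e:ric} exactly when
\[
\alpha=\frac{\varrho'+2y\varrho}{1+\varrho^2}\,,\qquad\beta(1-\varrho^2)=0\,.
\]
The right background corresponds to $\varrho=1$, $\alpha=y$ and a constant $\beta=\beta_+$.

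On $[-2,\infty)$, choose a smooth $\varrho$ with $0<\varrho<1$ for $x<-1$ and $\varrho=1$ for $x\ge-1$. Choose a smooth $\beta$ that vanishes for $x\le-1$ and equals $\beta_+$ for $x\ge0$. This defines $z$ and $q$ on $[-2,\infty)$.

Continue $z$ smoothly to the left inside the open unit disk, so that $z=z_-$ for $x\le-3$. For $|z|<1$ the real-linear map $q\mapsto q+\bar qz^2$ is invertible. So \eqref{e:ric} continues $q$ smoothly, with $q=q_-$ for $x\le-3$. For this potential, one solution of the scattering problem is proportional to $\Psi_-e_-$ for $x\le-3$ and to $\Psi_+e_+$ for $x\ge0$. Hence $\hat a(k_0)=\det(G_+e_+,G_-e_-)=0$. \qed

\paragraph{Proof of Theorem~\ref{t:RHP} (Existence and uniqueness for the RHP).}
\emph{Necessity.} If $M$ is a solution, then $\det M$ has no jump and only removable singularities, so $\det M=1$. The limits in (iv) are therefore invertible. At $p_-$ this forces $J(p_-)=I$, that is, $r(p_-)=0$.

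Near $p_+$, the second column of $M$ equals $(k-p_+)^{1/4}$ times a vector with a nonzero limit. The left boundary value of this root is $i$ times the right one. Since $M_2^+=J_{22}M_2^-$, we get $J_{22}(p_+)=i$, that is, $\rho(p_+)=-\e^{i\delta}$.

\emph{Local solutions.} Assume \eqref{e:endpoint} and fix $(x,t)$. Near each point of the Riemann sphere we construct a matrix $Y$ that satisfies (i), (iii) and (iv) there, with determinant bounded away from zero.

We first record a standard construction. Suppose a jump matrix on finitely many rays from $k_0$ is $C^\alpha$ on each ray and equals $I$ at $k_0$. Cut off $J-I$ to a small disk. The result is small in $C^{\alpha/2}$ and vanishes at $k_0$. By the Plemelj-Privalov theorem, a Neumann series then gives a solution that is close to $I$ and H\"older continuous in each closed sector.

This construction applies at $p_-$, because $r(p_-)=0$. It applies at ordinary points of $\Sigma$ after multiplication by a constant matrix on one side. It also applies at infinity in the variable $\zeta=1/k$. Indeed, if $\rho$ is $C^\alpha$ in $\zeta$ and vanishes at $\zeta=0$, then $\rho\e^{2i\theta}$ is $C^{\alpha/3}$, because $d\theta/d\zeta=O(\zeta^{-3})$.

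At $k_0=\pm V/2$, let $J_r,J_u,J_l,J_d$ be the limits of $J$ along the right, upper, left and lower rays. Since $J_d^{-1}=J_u^*$, their cyclic product is
\[
J_rJ_uJ_l^{-1}J_d^{-1}=J_r\cdot\big(J_uJ_l^{-1}J_u^*\big)\,.
\]
This is a product of two positive definite matrices, so it is diagonalizable with positive eigenvalues. Write it as $\e^{2\pi i\Lambda}$, where $\Lambda$ is diagonalizable with imaginary eigenvalues. Multiplying $(k-k_0)^\Lambda$ on the right by a suitable constant in each quadrant gives a solution $Z$ for the four constant jumps. The matrices $Z^{\pm1}$ are bounded, and their derivatives are $O(1/|k-k_0|)$. The jump required of $YZ^{-1}$ is therefore H\"older continuous and equals $I$ at $k_0$, so the previous construction applies.

At $p_+$, let $\mathcal C$ denote the Cauchy integral over a short terminal piece of the cut, normalized by $\mathcal C^+-\mathcal C^-=1$. Put
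\[
u=(k-p_+)^{1/4}\exp\mathcal C\big[\log(J_{22}/i)\big]\,,\qquad
Y=\mat{1/u}0{\mathcal C[J_{21}u^+u^-]/u}{u},
\]
where the second integral is taken over a shorter piece. Both densities are H\"older continuous and vanish at $p_+$. Hence $Y(k-p_+)^{\sigma_3/4}$ has an invertible limit. The jump condition follows from $u^+=J_{22}u^-$ and $J_{11}J_{22}=1$.

At $k_n$, take $Y=\smat1{c_n\e^{2i\theta(k_n)}/(k-k_n)}01$. At the other points of $D$, take $Y=I$. In the lower half-plane, use the matrices $(Y^\dagger)^{-1}$.

\emph{Global solution.} Each $\det Y$ is holomorphic and nonzero, so we may normalize it to be one. By removal of singularities, a matrix $M$ satisfies (i), (iii) and (iv) and is bounded at infinity if and only if every $MY^{-1}$ is holomorphic. The rows of such matrices are thus the sections of a holomorphic bundle of rank two and degree zero, with transition matrices $Y_iY_j^{-1}$.

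By the Birkhoff-Grothendieck theorem \cite{Gro}, this bundle is $\mathcal O(n)\oplus\mathcal O(-n)$ for some $n\ge0$. If $n>0$, there is a nonzero section $v$ that vanishes at infinity, so that $v=O(1/k)$. By our choice of $Y$ in the lower half-plane, $vv^\dagger$ is holomorphic throughout $\C^+$. It is bounded and $O(k^{-2})$. Cauchy's theorem gives
\[
0=\int_\R v^+(v^-)^*\,dk=\int_\R v^-J\,(v^-)^*\,dk\,.
\]
Since $J$ is positive definite on $\R$, the section vanishes on $\R$ and hence identically. This contradiction shows that $n=0$. The bundle is trivial, so each row of $M$ is uniquely determined by its value at infinity, which can be prescribed freely. \qed

\section{Conclusions}\label{s:conclusions}

We have shown that the IST for the focusing NLS equation is a bijection on the Schwartz class over any two tempered backgrounds, and that it linearizes the flow. The geometry of the spectra enters only through the polynomial bounds of Definition~\ref{d:tempered}. For this reason the plane waves of \cite{BLM}, the elliptic waves of \cite{G1,G2}, higher-genus solutions and infinite-gap periodic solutions can be paired arbitrarily and treated by one argument. For counterpropagating flows we also characterized the classical scattering data of finite type, and answered the existence question of \cite{BLM} for H\"older data.

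Three limitations should be kept in mind. First, the bijection is proved in the Schwartz class only, and a sharp characterization with finitely many moments and derivatives remains open. Second, for potentials that are not of finite type, the complete description of the data is Definition~\ref{d:data} and not the scalar conditions (C1)--(C4). Third, Theorem~\ref{t:RHP} concerns solvability alone. It does not assert that arbitrary H\"older data produce a potential with plane-wave asymptotics.

It would be natural to use the $\db$ problem \eqref{e:dbar} to study long-time asymptotics on general periodic backgrounds, and to determine which other almost periodic potentials are tempered.

\end{document}
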